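\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{convention*}{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\No}{\mathbf{No}}
\newcommand{\Om}{\mathbb{R}\langle\!\langle\omega\rangle\!\rangle}
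\newcommand{\ple}{\preccurlyeq}
\newcommand{\pge}{\succcurlyeq}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Conv}{Conv}

\title{A short proof of the convergence of Taylor expansions
  over generalised power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Bagayoko and Mantova on the
  convergence of Taylor series in fields of generalised power series. The
  proof rests on two elementary lemmas about sequences of monomials, and it
  needs neither a logarithm nor an ordering of the coefficients. We also show
  that the bound is sharp in a precise sense, and deduce Taylor's formula for
  $\omega$-series.
\end{abstract}

\section*{Introduction}

The Taylor series of an analytic function converges on a disc whose radius is
determined by the growth of the successive derivatives. For transseries, and
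more generally for elements of a Hahn field $\bS=\K\llbracket\M\rrbracket$ with
a strongly linear derivation $s\mapsto s'$, convergence means formal
summability. This is a condition on all the monomials of all the derivatives
at once, so estimates on dominant terms are not enough to establish it.

Let $\bT=\K\llbracket\fr N\rrbracket$ be a second Hahn field and let
$\triangle\colon\bS\to\bT$ be a strongly linear morphism of algebras. The
examples to keep in mind are the identity and a right composition
$f\mapsto f\circ g$. The \emph{convergence locus} of $f\in\bS$ is
\[
  \Conv_\triangle(f)\coloneqq
  \{\delta\in\bT : (\triangle(f^{(k)})\,\delta^k)_{k\in\N}
  \text{ is summable}\}.
\]
Write $s^\dag\coloneqq s'/s$. Following Bagayoko and Mantova \cite{BM25}, we
assume that there is an $x\in\bS^\times$ such that, for all $\m\in\M$ and
$\n\in\supp\m'$,
\begin{equation}\label{eq-cond}
  \m^\dag\ple x^{-1}\ \Longrightarrow\ \n^\dag\ple x^{-1}
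  \qquad\text{and}\qquad
  \m^\dag\succ x^{-1}\ \Longrightarrow\ \n^\dag\asymp\m^\dag .
\end{equation}
The purpose of this note is to give a direct proof of their main result
\cite[Theorem~5.2]{BM25}.

\begin{maintheorem}\label{th-conv}
  Assume \eqref{eq-cond}. Let $\fr S\subseteq\M$ be well-based, and let
  $\delta\in\bT$ satisfy $\delta\prec\triangle(x)$ and
  $\triangle(\m^\dag)\,\delta\prec1$ for all $\m\in\fr S$. Then the family
  \[
    (\triangle(\m^{(k)})\,\delta^k)_{\m\in\fr S,\ k\in\N}
  \]
  is summable. In particular, $\delta\in\Conv_\triangle(f)$ whenever
  $\supp f\subseteq\fr S$.
\end{maintheorem}

In \cite{BM25} it is also assumed that $\K$ is ordered and that $\bS$ has a
pre-logarithm which is compatible with the derivation and has truncation
closed image. These hypotheses turn out to be unnecessary. The theorem has the
following converse.

\begin{maintheorem}\label{th-locus}
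  Assume \eqref{eq-cond} and let $f\in\bS$, $\delta\in\bT$. Suppose that
  $\delta\prec\triangle(x)$, or that $\m^\dag\succ x^{-1}$ for some
  $\m\in\supp f$. Then the following are equivalent:
  \begin{enumerate}[a\textup{)}]
    \item $\delta\in\Conv_\triangle(f)$;
    \item $\delta\in\Conv_\triangle(\m)$ for all $\m\in\supp f$;
    \item $\triangle(\m^\dag)\,\delta\prec1$ for all $\m\in\supp f$.
  \end{enumerate}
\end{maintheorem}

Theorems~1 and~2 in the introduction of \cite{BM25} include the equivalence of
a) and b) with no restriction on $f$ or $\delta$. In that generality both
implications fail (Example~\ref{ex}), so the restriction in
Theorem~\ref{th-locus} cannot be omitted. Apart from this correction, those two
statements are contained in Theorems~\ref{th-conv} and~\ref{th-locus}.

Finally, we recover \cite[Theorem~3]{BM25}, which concerns the subfield $\Om$
of $\omega$-series in the field $\No$ of surreal numbers.

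\begin{maintheorem}\label{th-omega}
  Let $f\in\Om$ and $g,\delta\in\No$ with $g>\R$ and $\delta\prec g$. If
  $(\m^\dag\circ g)\,\delta\prec1$ for all $\m\in\supp f$, then
  \[
    f\circ(g+\delta)=\sum_{k\in\N}\frac{f^{(k)}\circ g}{k!}\,\delta^k .
  \]
\end{maintheorem}

Here is the earlier work, in order of appearance. The introduction of
\cite{BM25} gives a fuller account of the first two items.
\begin{itemize}
  \item \'Ecalle \cite{Ec92}, van den Dries, Macintyre and Marker
    \cite{DMM01}, and Schmeling \cite{Sch01} studied Taylor expansions of
    transseries, and van der Hoeven \cite[Proposition~5.11(c)]{vdH06} proved
    the formula above for grid-based transseries.
  \item Berarducci and Mantova \cite{BM19} proved it for $\omega$-series and
    sufficiently small $\delta$. Van den Dries, van der Hoeven and Kaplan
    \cite[Proposition~8.1]{DHK19} proved it for logarithmic hyperseries. There
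    the derivation has well-based support, so that summability comes from
    Neumann's lemma.
  \item Bagayoko and Mantova \cite{BM25} gave the only proof of the general
    theorem that we know of. They attach to each cut in $\M$ an algebra of
    series over a partially ordered monoid $\M\times X^{\N}$, extend both
    $\triangle$ and the derivation to these algebras, and apply a theorem of
    van der Hoeven \cite{vdH01} on contracting operators. Extending the
    derivation requires an analysis of coinitial sequences in the image of the
    pre-logarithm \cite[Lemma~4.8 and Proposition~4.9]{BM25}.
  \item Mantova \cite{Man26} obtained Taylor approximations of finite order
    for $\omega$-series. These do not address summability.
\end{itemize}

Our proof avoids the auxiliary algebras and both extension results. The cut
determined by $\delta$ is needed in \cite{BM25} because the series $\m^\dag$,
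for $\m\in\fr S$, may have no common bound $\uu$ with
$\triangle(\uu)\,\delta\prec1$. However, summability can be tested on sequences
$(\m_i,k_i)_{i\in\N}$. We show that along a subsequence there is a single
monomial $\uu$ with $\triangle(\uu)\,\delta\prec1$, not necessarily a bound,
such that the supports of the series $\m_i^{(k_i)}\uu^{-k_i}$ have well-based
union. The theorem then follows from the factorisation
\begin{equation}\label{eq-factor}
  \triangle(\m_i^{(k_i)})\,\delta^{k_i}
  =\triangle\bigl(\m_i^{(k_i)}\uu^{-k_i}\bigr)\cdot
   \bigl(\triangle(\uu)\,\delta\bigr)^{k_i}.
\end{equation}

The monomial $\uu$ is found in Proposition~\ref{prop-key}, by means of two
lemmas. Lemma~\ref{lem-paths} is a form of van der Hoeven's theorem on
contracting operators \cite[Theorem~6.2]{vdH01}. A version in terms of paths is
proved with minimal bad sequences in \cite[Section~1]{ADH26}, and we include a
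direct proof. Lemma~\ref{lem-flat} is related to the obstruction (H2) in
Kuhlmann and Matusinski's criterion for the existence of series derivations
\cite[Theorem~3.7]{KM12}. The proof of Theorem~\ref{th-conv} is complete at the
end of Section~\ref{sub-conv}. The remaining two subsections prove
Theorems~\ref{th-locus} and~\ref{th-omega}.

\begin{convention*}
  The field $\K$ has characteristic zero, and $\M$ and $\fr N$ are linearly
  ordered Abelian groups. As in \cite{BM25}, these may be proper classes, but
  supports are always sets. We have $0\in\N$.
\end{convention*}

\section{Well-based series}

\subsection{Summable families}

A subset of $\M$ is \emph{well-based} if it contains no strictly increasing
sequence. The Hahn field $\K\llbracket\M\rrbracket$ consists of the series
$s=\sum_\m s(\m)\,\m$ with well-based support. The \emph{dominant monomial} of
$s\neq0$ is $\fr d_s\coloneqq\max\supp s$. The relations $\prec$, $\ple$,
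$\asymp$ between series compare dominant monomials, with $0$ below every
monomial.

A family $(s_i)_{i\in I}$ is \emph{weakly summable} if $\bigcup_i\supp s_i$ is
well-based. It is \emph{summable} if, in addition, each monomial lies in
$\supp s_i$ for only finitely many $i$. The terms of a summable family can be
multiplied by scalars and regrouped at will. We use three standard facts. The
first holds because every sequence in a linear order has a monotone
subsequence, and the other two are forms of Neumann's lemma \cite{Neu49}.
\begin{enumerate}[(S1)]
  \item A family is summable if every injective sequence of indices has a
    subsequence along which the family is summable.
  \item A product of two well-based sets is well-based. If $(s_i)$ is weakly
    summable and $(t_i)$ is summable, then $(s_it_i)$ is summable.
  \item If $(\varepsilon_i)$ is summable and all $\varepsilon_i\prec1$, then
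    the products $\varepsilon_{i_1}\cdots\varepsilon_{i_n}$, indexed by all
    finite tuples $(i_1,\dots,i_n)$, form a summable family. In particular,
    $(\varepsilon^k)_{k\in\N}$ is summable if $\varepsilon\prec1$, and weakly
    summable if $\varepsilon\ple1$.
\end{enumerate}

\subsection{Strongly linear functions}

A $\K$-linear map $\Phi$ between Hahn fields is \emph{strongly linear} if it
sends summable families to summable families and commutes with their sums. In
that case $\supp\Phi(s)\subseteq\bigcup_{\m\in\supp s}\supp\Phi(\m)$, and
$(\Phi(\m))_{\m\in\fr S}$ is summable for every well-based $\fr S$. Hence
$\Phi$ also preserves weak summability.

We have $\varepsilon\prec1$ if and only if $(\varepsilon^k)_{k\in\N}$ is
summable. So a strongly linear morphism of algebras $\triangle$ sends
infinitesimals to infinitesimals. As it is injective and fixes $\K$, it
preserves $\prec$ and $\asymp$.

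\subsection{Decreasing paths}

Let $\theta$ assign to each monomial a set of monomials, and write
$\theta(\fr B)\coloneqq\bigcup_{\fr b\in\fr B}\theta(\fr b)$. A
\emph{$\theta$-path} is a finite sequence
$\fr a_0\pge\fr a_1\pge\cdots\pge\fr a_k$, with $k\geqslant0$, such that
$\fr a_{j+1}\in\theta(\fr a_j)$ for all $j<k$.

\begin{lemma}\label{lem-paths}
  Suppose that $\theta(\fr B)$ is well-based whenever $\fr B$ is. If $\fr A_0$
  is well-based, then so is the set $\fr A$ of monomials lying on a
  $\theta$-path that starts in $\fr A_0$.
\end{lemma}

\begin{proof}
  Let $\fr B$ be the set of $\fr b\in\fr A$ such that
  $\{\fr a\in\fr A:\fr a\pge\fr b\}$ is well-based. Then $\fr B$ is
  well-based, since an increasing sequence lies above its first term. So
  $\fr C\coloneqq(\fr A\setminus\fr B)\cap(\fr A_0\cup\theta(\fr B))$ is
  well-based too.

  Suppose that $\fr A\neq\fr B$. Given $\fr a\in\fr A\setminus\fr B$, take a
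  $\theta$-path from $\fr A_0$ to $\fr a$. Its first term outside $\fr B$
  belongs to $\fr C$ and is $\pge\fr a$. Hence $\fr C$ is non-empty, and
  $\fr c\coloneqq\max\fr C$ is the maximum of $\fr A\setminus\fr B$. But then
  $\{\fr a\in\fr A:\fr a\pge\fr c\}\subseteq\fr B\cup\{\fr c\}$ is well-based,
  so $\fr c\in\fr B$, a contradiction.
\end{proof}

\section{Strongly linear derivations}

We fix a strongly linear derivation on $\bS=\K\llbracket\M\rrbracket$.

\subsection{Growth of logarithmic derivatives}

Strong linearity by itself forces the monomials of $\fr e^\dag$ to vary slowly
in comparison with $\fr e$, in the following sense.

\begin{lemma}\label{lem-flat}
  Let $\uu_0\prec\uu_1\prec\cdots$ and $\fr e_1,\fr e_2,\ldots\succ1$ be
  monomials with $\uu_j\in\supp\fr e_j^\dag$ for all $j>0$. Then there is an
  $n\in\N$ such that
  \[
    (\uu_j/\uu_n)^k\prec\fr e_j\qquad\text{for all $j>n$ and $k\in\N$.}
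  \]
\end{lemma}

\begin{proof}
  Suppose not. We claim that for all $\fr h\in\M$ and $n\in\N$, there are
  $\tilde{\fr h}\in\M$ and $j>n$ with
  \[
    \tilde{\fr h}\ple\fr h
    \qquad\text{and}\qquad
    \fr h\uu_n\ple\tilde{\fr h}\uu_j\in\supp\tilde{\fr h}'.
  \]
  Indeed, there is a $j>n$ such that $\fr e_j$ is bounded by a power of
  $\fr q\coloneqq\uu_j/\uu_n$. Taking the least such power, we write
  $\fr e_j=\fr q^{k-1}\fr r$ with $1\prec\fr r\ple\fr q$. So $\fr e_j$ lies in
  the group generated by $\fr h$, $\fr h/\fr r$ and $\fr h/\fr q$, and
  $\fr e_j^\dag$ is an integer combination of their logarithmic derivatives.
  One of these three monomials, say $\tilde{\fr h}$, therefore satisfies
  $\uu_j\in\supp\tilde{\fr h}^\dag$. Since
  $\fr h/\fr q\ple\tilde{\fr h}\ple\fr h$, the claim follows.

  Iterating the claim, we obtain $\fr h_1\pge\fr h_2\pge\cdots$ and
  $n_1<n_2<\cdots$ such that the monomials
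  $\fr h_l\uu_{n_l}\in\supp\fr h_l'$ are weakly increasing. The family
  $(\fr h_l')_l$ is weakly summable, so $\fr h_l\uu_{n_l}$ is eventually
  constant. Then $(\fr h_l)_l$ is eventually strictly decreasing, so
  $(\fr h_l')_l$ is summable. This is impossible, because one monomial occurs
  in infinitely many of its members.
\end{proof}

\subsection{Supports of iterated derivatives}

From now on we assume \eqref{eq-cond}. Replacing $x$ by $\fr d_x$, we may take
$x$ to be a monomial. For $\m\in\M$, set
\[
  \rho(\m)\coloneqq\max\bigl(\{x^{-1}\}\cup\supp\m^\dag\bigr).
\]
Condition \eqref{eq-cond} says exactly that $\rho(\n)=\rho(\m)$ for all
$\n\in\supp\m'$.

Let $\n\in\supp\m^{(k)}$. By strong linearity there are monomials
$\m=\n_0,\n_1,\dots,\n_k=\n$ with $\n_{j+1}\in\supp\n_j'$. All of them have the
same image under $\rho$, so
\begin{equation}\label{eq-chain}
  \n_{j+1}/\n_j\in\supp\n_j^\dag
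  \quad\text{and}\quad
  \n_{j+1}/\n_j\ple\rho(\m)
  \qquad\text{for all $j<k$.}
\end{equation}
In particular, $\m^{(k)}\ple\m\,\rho(\m)^k$.

\begin{proposition}\label{prop-key}
  Let $(\m_i,k_i)_{i\in\N}$ be a sequence in $\fr S\times\N$, where $\fr S$ is
  well-based. After passing to a subsequence and renumbering, the family
  \[
    \bigl(\m_i^{(k_i)}\rho(\m_0)^{-k_i}\bigr)_{i\in\N}
  \]
  is weakly summable.
\end{proposition}

\begin{proof}
  We may assume that $(\m_i)$ is weakly decreasing, and that $(\rho(\m_i))$ is
  either weakly decreasing or strictly increasing. We first choose monomials
  $\rho(\m_0)=\uu_0\ple\uu_1\ple\cdots$ with
  \begin{equation}\label{eq-choice}
    \rho(\m_i)\ple\uu_i
    \quad\text{and}\quad
    (\uu_i/\uu_0)^{k_i}\ple\m_{i-1}/\m_i
    \qquad\text{for all $i>0$.}
  \end{equation}
  If $(\rho(\m_i))$ is weakly decreasing, take $\uu_i\coloneqq\rho(\m_0)$.
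  Otherwise take $\uu_i\coloneqq\rho(\m_i)$. For $i>0$, the monomial $\uu_i$
  then occurs in $\m_i^\dag$ but not in $\m_{i-1}^\dag$. So it occurs in
  $\fr e_i^\dag$, where $\fr e_i\coloneqq\m_{i-1}/\m_i$, and in particular
  $\fr e_i\succ1$. By Lemma~\ref{lem-flat}, we obtain \eqref{eq-choice} after
  discarding finitely many terms.

  Set $\fr p_i\coloneqq\m_i(\uu_i/\uu_0)^{k_i}$. By \eqref{eq-choice} we have
  $\fr p_i\ple\m_{i-1}\ple\fr p_{i-1}$, so
  $\fr A_0\coloneqq\{\fr p_i:i\in\N\}$ is well-based. The sequence
  $(\uu_i^{-1})$ is weakly decreasing as well, so the set
  \[
    \fr W\coloneqq\bigcup_{i\in\N}\Bigl(\{\uu_i^{-1}\}\cup
    \supp(\uu_i^{-1})'\cup\supp(\uu_0^\dag\uu_i^{-1})\Bigr)
  \]
  is well-based. By strong linearity and (S2), Lemma~\ref{lem-paths} applies
  to
  \[
    \theta(\fr a)\coloneqq(\{\fr a\}\cup\supp\fr a')\cdot\fr W .
  \]
  It thus suffices to join $\fr p_i$ to $\n\uu_0^{-k_i}$ by a $\theta$-path,
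  for each $i\in\N$ and $\n\in\supp\m_i^{(k_i)}$.

  Take $\m_i=\n_0,\dots,\n_{k_i}=\n$ as in \eqref{eq-chain}, and set
  \[
    \fr a_j\coloneqq\n_j\,\uu_i^{k_i-j}\,\uu_0^{-k_i}
    \qquad(0\leqslant j\leqslant k_i).
  \]
  Then $\fr a_0=\fr p_i$, $\fr a_{k_i}=\n\uu_0^{-k_i}$ and
  $\fr a_{j+1}=\fr a_j\uu_i^{-1}(\n_{j+1}/\n_j)$. By \eqref{eq-chain}, we have
  $\fr a_{j+1}\ple\fr a_j$, and $\fr a_{j+1}$ lies in the support of
  \[
    \fr a_j\uu_i^{-1}\n_j^\dag
    =\fr a_j'\,\uu_i^{-1}+(k_i-j)\,\fr a_j\,(\uu_i^{-1})'
     +k_i\,\fr a_j\,\uu_0^\dag\uu_i^{-1}.
  \]
  Hence $\fr a_{j+1}\in\theta(\fr a_j)$, as required.
\end{proof}

\section{Taylor expansions}

Let $\triangle\colon\bS\to\bT$ be a strongly linear morphism of algebras.

\subsection{Convergence}\label{sub-conv}

\begin{proof}[Proof of Theorem~\ref{th-conv}]
  The hypothesis on $\delta$ gives $\triangle(\rho(\m))\,\delta\prec1$ for all
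  $\m\in\fr S$. We use (S1). Let $(\m_i,k_i)_{i\in\N}$ be an injective
  sequence in $\fr S\times\N$. We may assume that $(k_i)$ is constant or
  strictly increasing.

  If $k_i=k$ for all $i$, then the $\m_i$ are distinct, and
  $(\triangle(\m_i^{(k)})\,\delta^k)_i$ is summable because
  $s\mapsto\triangle(s^{(k)})\,\delta^k$ is strongly linear.

  If $(k_i)$ is strictly increasing, pass to the subsequence given by
  Proposition~\ref{prop-key} and set $\uu\coloneqq\rho(\m_0)$. On the right
  hand side of \eqref{eq-factor}, the first factors form a weakly summable
  family, and the second factors form a summable family by (S3). Their
  products are summable by (S2).

  The last assertion follows by regrouping, since
  $\triangle(f^{(k)})=\sum_\m f(\m)\,\triangle(\m^{(k)})$.
\end{proof}

\begin{remark}
  The proof uses \eqref{eq-cond} only through the inequality
  $\rho(\n)\ple\rho(\m)$ for $\n\in\supp\m'$. So Theorem~\ref{th-conv} remains
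  true with $\ple$ in place of $\asymp$ in \eqref{eq-cond}.
\end{remark}

\subsection{The convergence locus}

For the converse we must rule out convergence caused by cancellations under
$\triangle$. For bijective $\triangle$, the next lemma follows from the results
on strongly linear inverses in \cite[Section~1]{ADH26}. Its last step is the
largest-counterexample argument used there.

\begin{lemma}\label{lem-reflect}
  If $(\triangle(s_i))_{i\in I}$ is summable, then so is $(s_i)_{i\in I}$.
\end{lemma}

\begin{proof}
  The map $\sigma\colon\m\mapsto\fr d_{\triangle(\m)}$ is strictly increasing.
  So $\fr A_0\coloneqq\sigma^{-1}(\bigcup_i\supp\triangle(s_i))$ is
  well-based, and Lemma~\ref{lem-paths} applies to
  $\theta(\fr p)\coloneqq\sigma^{-1}(\supp\triangle(\fr p))$. Let
  $\n\in\supp s_i$. In the sum
  $\triangle(s_i)=\sum_{\fr p}s_i(\fr p)\triangle(\fr p)$, the dominant term
  of $s_i(\n)\triangle(\n)$ can only be cancelled by the contributions of
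  monomials $\fr p\succ\n$. Thus
  \begin{equation}\label{eq-alt}
    \sigma(\n)\in\supp\triangle(s_i),\quad\text{or}\quad
    \n\in\theta(\fr p)\text{ for some $\fr p\succ\n$ in $\supp s_i$.}
  \end{equation}
  In the second case we repeat the argument with $\fr p$. This process stops
  because $\supp s_i$ is well-based, and it yields a $\theta$-path from
  $\fr A_0$ to $\n$. Therefore $\fr A\coloneqq\bigcup_i\supp s_i$ is
  well-based.

  Suppose that some monomial lies in $\supp s_i$ for infinitely many $i$, and
  let $\n$ be the largest one. As $(\triangle(\fr p))_{\fr p\in\fr A}$ is
  summable, only finitely many $\fr p\succ\n$ in $\fr A$ satisfy
  $\n\in\theta(\fr p)$, and each of them occurs in only finitely many $s_i$.
  So the second case of \eqref{eq-alt} holds for only finitely many $i$. The
  same is true of the first case by hypothesis, a contradiction.
\end{proof}

The case $f=\m$ of the following statement is observed in
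\cite[Remark~5.3]{BM25}.

\begin{proposition}\label{prop-sharp}
  Let $\m\in\supp f$ with $\m^\dag\succ x^{-1}$. Then
  $\triangle(\m^\dag)\,\delta\prec1$ for all $\delta\in\Conv_\triangle(f)$.
\end{proposition}

\begin{proof}
  Set $\uu\coloneqq\rho(\m)\asymp\m^\dag$ and
  $\fr E\coloneqq\{\fr p\in\M:\rho(\fr p)=\uu\}$. If $\fr p\in\fr E$, then
  $\supp\fr p'$ is contained in $\fr E$ and has maximum $\fr p\uu$. If
  $\fr p\notin\fr E$, then $\supp\fr p'$ is disjoint from $\fr E$. Setting
  $\n\coloneqq\max(\fr E\cap\supp f)$, we deduce by induction that
  $\n\uu^k=\max(\fr E\cap\supp f^{(k)})$ for all $k$. So $\n$ occurs in every
  member of the family $(f^{(k)}\uu^{-k})_k$, which is therefore not summable.

  If we had $\triangle(\uu)\,\delta\pge1$ for some
  $\delta\in\Conv_\triangle(f)$, then the series
  \[
    \triangle(f^{(k)}\uu^{-k})
    =\triangle(f^{(k)})\,\delta^k\cdot(\triangle(\uu)\,\delta)^{-k}
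  \]
  would form a summable family by (S2) and (S3). This contradicts
  Lemma~\ref{lem-reflect}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-locus}]
  By Proposition~\ref{prop-sharp}, each of a), b), c) implies that
  $\triangle(\m^\dag)\,\delta\prec1$ for those $\m\in\supp f$ with
  $\m^\dag\succ x^{-1}$. If there is such an $\m$, this gives
  $\delta\prec\triangle(x)$; if not, we have assumed it. It follows that
  $\triangle(\m^\dag)\,\delta\prec1$ for the other monomials of $f$ as well.
  So c) holds and Theorem~\ref{th-conv} applies to $\fr S=\supp f$, giving a)
  and b).
\end{proof}

\begin{example}\label{ex}
  Let $\fr L$ be the group generated by the iterated logarithms
  $\ell_0=\omega$, $\ell_{n+1}=\log\ell_n$. Let $\partial$ be the usual
  derivation on $\R\llbracket\fr L\rrbracket$, and let $\triangle$ be the
  identity. For a non-zero series $a$, consider the derivation $D=a\partial$.
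  We have $D(\log\m)=D(\m)/\m\ple a/\omega$ for all $\m\in\fr L$, so
  \eqref{eq-cond} holds whenever $x\asymp\omega/a$. Moreover
  $\log\fr L=\bigoplus_{n>0}\mathbb Z\ell_n$ is truncation closed. Thus all
  the hypotheses of \cite{BM25} are satisfied.
  \begin{enumerate}[i.]
    \item Take $a=\omega/(\omega+1)$, $x=\omega$ and $f=\omega+\log\omega$.
      Then $Df=1$, so the Taylor series of $f$ converges everywhere. But
      $D^k(\log\omega)\asymp\omega^{-k}$ for $k>0$, so
      $\omega\notin\Conv_\triangle(\log\omega)$. Hence a) does not imply b)
      in general.
    \item Take $a=-\omega^2$, $x=\omega^{-1}$ and $f=\sum_{n\in\N}x^n$. Then
      $Dx=1$, so the Taylor series of each $x^n$ converges everywhere. But
      $D^kf\asymp1$ for all $k$, so $1\notin\Conv_\triangle(f)$. Hence b) does
      not imply a) in general.
  \end{enumerate}
\end{example}

\subsection{Application to \texorpdfstring{$\omega$}{omega}-series}

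The field $\Om$ is the smallest subfield of $\No$ that contains $\R(\omega)$
and is closed under $\exp$, $\log$ and sums of summable families. We use the
following facts about its definition, its derivation and its composition law.
\begin{enumerate}[(N1)]
  \item \cite{Gon86,BM19} The field $\No$ is a Hahn field over $\R$ with an
    increasing isomorphism $\log\colon(\No^{>0},\cdot)\to(\No,+)$, whose
    inverse is $\exp$. Its monomials are the $s>0$ with $\supp\log s\succ1$,
    and they include the $\ell_n$. The functions $\exp\varepsilon$ and
    $\log(1+\varepsilon)$ are given by the usual power series for
    $\varepsilon\prec1$, and $\log s\prec s$ for $s>\R$.
  \item \cite[Proposition~7.2]{BM19} There is a strongly linear derivation on
    $\Om$ with $\omega'=1$ and $(\log s)'=s^\dag$ for $s>0$. It satisfies
    $s'>0$ for $s>\R$.
  \item \cite[Theorem~6.3]{BM19} For each surreal $g>\R$, the map
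    $f\mapsto f\circ g$ is a strongly linear morphism of ordered algebras
    $\Om\to\No$ which sends $\omega$ to $g$ and commutes with $\log$.
\end{enumerate}

We argue by induction on the construction of monomials, as in \cite{BM19}. Let
$\M_0\coloneqq\{\ell_n:n\in\N\}$. For an ordinal $\alpha>0$, let $\M_\alpha$ be
the set of monomials $\m$ with
$\supp\log\m\subseteq\bigcup_{\beta<\alpha}\M_\beta$. Set
$\M\coloneqq\bigcup_\alpha\M_\alpha$, and call the least $\alpha$ with
$\m\in\M_\alpha$ the \emph{rank} of $\m$. A monomial lies in $\M$ if and only
if the support of its logarithm does. So $\M$ is a group, and
$\R\llbracket\M\rrbracket$ is closed under $\exp$, $\log$ and sums. By
induction on the rank, $\M\subseteq\Om$. Hence
$\Om=\R\llbracket\M\rrbracket$.

\begin{lemma}\label{lem-omega}
  We have $\fr b^\dag\prec\m^\dag$ for all $\m\in\M$ and
  $\fr b\in\supp\log\m$. Moreover, $\Om$ satisfies \eqref{eq-cond} with
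  $x=\omega$.
\end{lemma}

\begin{proof}
  If $s\prec t$ and $t\succ1$, then $|t|-rs>\R$ for all $r\in\R$, so
  $s'\prec t'$ by (N2). We apply this to $s=\log\fr b$ and $t=\log\m$, noting
  that $\log\fr b\prec\fr b\ple\log\m$ and $\fr b\succ1$. This gives the first
  assertion.

  Let $V_\m$ be the additive group of series $s$ with $s\prec\m^\dag$ or
  $s\ple\omega^{-1}$. We show by induction on the rank of $\m$ that
  $\fr a^\dag\in V_\m$ for all $\fr a\in\supp\m^\dag$. If $\m=\ell_n$, then
  $\fr a=(\ell_0\cdots\ell_n)^{-1}$ and $\fr a^\dag\asymp\omega^{-1}$.
  Otherwise, since $\m^\dag=(\log\m)'$, we have $\fr a=\fr b\fr c$ with
  $\fr b\in\supp\log\m$ and $\fr c\in\supp\fr b^\dag$. Then
  $\fr b^\dag\in V_\m$ by the first assertion, and
  $\fr c^\dag\in V_{\fr b}\subseteq V_\m$ by induction, so
  $\fr a^\dag\in V_\m$. Thus $\n^\dag-\m^\dag\in V_\m$ for all
  $\n\in\supp\m'$, which implies \eqref{eq-cond}.
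\end{proof}

As in \cite{BM25}, we identify the sum of the Taylor series by showing that it
commutes with the logarithm.

\begin{proof}[Proof of Theorem~\ref{th-omega}]
  Let $\triangle(s)\coloneqq s\circ g$, and call $\m\in\M$ \emph{admissible}
  if $\triangle(\m^\dag)\,\delta\prec1$. Each $\ell_n$ is admissible, because
  $\ell_n^\dag\ple\omega^{-1}$ and $\delta\prec g$. By Lemma~\ref{lem-omega},
  if $\m$ is admissible, then so are the monomials of $\log\m$. If all the
  monomials of $s$ are admissible, then Theorem~\ref{th-conv} allows us to
  define and regroup
  \begin{equation}\label{eq-T}
    T(s)\coloneqq\sum_{k\in\N}\frac{\triangle(s^{(k)})}{k!}\,\delta^k
    =\sum_{\m\in\supp s}s(\m)\,T(\m).
  \end{equation}
  It therefore suffices to prove that $T(\m)=\m\circ(g+\delta)$ for admissible
  $\m$.

  Let $\m$ be admissible and set $\gamma\coloneqq\log\m$. Consider the formal
  power series $P\coloneqq\sum_k\m^{(k)}X^k/k!$ and
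  $Q\coloneqq\sum_k\gamma^{(k)}X^k/k!$. The Leibniz rule applied to
  $\m'=\m\gamma'$ gives $dP/dX=P\cdot dQ/dX$, whence
  \begin{equation}\label{eq-formal}
    Q-\gamma=\sum_{n>0}\frac{(-1)^{n-1}}{n}\,(P/\m-1)^n .
  \end{equation}
  The series $\eta_k\coloneqq\triangle(\m^{(k)}/\m)\,\delta^k/k!$ for $k>0$
  form a summable family, and
  $\eta_k\ple(\triangle(\rho(\m))\,\delta)^k\prec1$ by \eqref{eq-chain}. By
  (S3), the family of all $\frac{(-1)^{n-1}}{n}\eta_{k_1}\cdots\eta_{k_n}$
  with $n>0$ is summable. Grouping its terms by $n$ gives
  $\log(1+\sum_{k>0}\eta_k)$. Grouping them by $k_1+\dots+k_n$ gives
  $T(\gamma)-\triangle(\gamma)$, by \eqref{eq-formal}. Since
  $T(\m)=\triangle(\m)(1+\sum_{k>0}\eta_k)$ and
  $\log\triangle(\m)=\triangle(\gamma)$, we obtain
  \begin{equation}\label{eq-log}
    \log T(\m)=T(\log\m).
  \end{equation}

  We conclude by induction on the rank. We have $T(\omega)=g+\delta$, so
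  \eqref{eq-log} gives $T(\ell_n)=\ell_n\circ(g+\delta)$ for all $n$. If $\m$
  is admissible of positive rank, then the monomials of $\log\m$ are
  admissible of smaller rank. So $T(\log\m)=(\log\m)\circ(g+\delta)$ by
  \eqref{eq-T}, and \eqref{eq-log} yields $T(\m)=\m\circ(g+\delta)$.
\end{proof}

\end{document}
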